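\documentclass{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{goal}{The main problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\Can}{Can}

\title[Superlinear lower bounds for tableau bijections]{Superlinear lower
bounds for the Robinson--Schensted--Knuth correspondence, evacuation and the
Littlewood--Richardson commutor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
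\begin{abstract}
  Using local rules, the classical bijections on semistandard tableaux with
  at most $k$ rows and $k$ letters can be computed with $O(k^3)$ additions,
  subtractions and comparisons. Pak and Vallejo asserted that these
  bijections are inherently nonlinear in the size $k^2$ of their input, but
  left the lower bound open.

  We show that the Robinson--Schensted--Knuth correspondence, jeu de taquin,
  tableau switching, evacuation and the Littlewood--Richardson commutor all
  require $\Omega(k^2\log\log k)$ comparisons, even if the four arithmetic
  operations are free.

  To do so, we prove that the number of domains of linearity of the
  Robinson--Schensted--Knuth correspondence grows faster than exponentially
  in the dimension. The main tool is a decomposition of certain lattice path
  configurations into dyadic squares.
\end{abstract}
\maketitle

\section{Introduction}

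The Robinson--Schensted--Knuth correspondence (RSK) maps a $k\times k$
matrix to a pair of Gelfand--Tsetlin patterns. Input and output thus consist
of about $k^2$ integers each. We show that no algorithm passes from one to
the other with $O(k^2)$ arithmetic operations and comparisons, see
Theorem~\ref{thm:rsk}. The same holds for jeu de taquin, evacuation and their
relatives, see Theorem~\ref{thm:others}.

The question goes back to Pak and Vallejo~\cite{PV}. They showed that eight
classical maps on tableaux can be reduced to each other, and that each can be
computed with $O(k^3)$ operations. By contrast, most other classical
bijections need only a linear number of steps. They proposed that this is
what sets the tableau bijections apart: in the introduction to their 2004
preprint they call them \lq inherently nonlinear\rq\ and put the number of
arithmetic and logical operations needed at roughly $k^3$, noting that they
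prove only the upper bound. As far as we know, no lower bound beyond the
trivial $\Omega(k^2)$ has been available.

We establish the nonlinearity, without any unproved hypothesis, for
algorithms that act on the entries by arithmetic operations and comparisons.
We do not obtain the exponent $3$, and we make no claim about bit complexity.

Our approach uses the fact that these maps are piecewise linear, as observed
by Kirillov and Berenstein~\cite{KB} for evacuation. An algorithm has to find
out in which domain of linearity its input lies. Therefore, just as for
sorting~\cite[Sec.~5.3.1]{Knuth}, the logarithm of the number of domains
bounds the number of comparisons. Domains of linearity of related maps have
been determined in small rank. For example, Carter and Marsh~\cite{CM} did so
for Lusztig's piecewise linear function in type $A_4$. What we need is a
number of domains that exceeds $C^{k^2}$ for every constant $C$.

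We find these using Greene's theorem~\cite{Greene}, which describes RSK in
terms of optimal families of lattice paths. We arrange that a positive
fraction of the vertices of a grid are each examined at about $\log k$
different scales. Each of these vertices carries a threshold, and the optimal
family at a given scale turns at the vertex precisely when the scale has
reached the threshold. All thresholds can be chosen independently.

Section~\ref{sec:background} fixes the encoding of tableaux and the model of
computation, and Section~\ref{sec:results} lists the results. In
Section~\ref{sec:paths} we express the domains of linearity in terms of
lattice paths. The construction is described in Section~\ref{sec:grid} and
verified in Section~\ref{sec:proofs}, where we also deduce the lower bounds.

\section{Tableau bijections and their cost}
\label{sec:background}

For standard facts on tableaux we refer to~\cite[Ch.~7 and App.~1]{EC2}.
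All tableaux are semistandard and drawn in English notation.

Let $T$ be a possibly skew tableau with at most $k$ rows and entries at most
$k$. For $0\le n\le k$, let $\lambda^{(n)}$ be the partition formed by the
inner shape of $T$ together with the cells whose entry is at most $n$. As
in~\cite{PV}, we encode $T$ by its \Dfn{pattern}, the array of all parts of
these partitions, and call $k$ the \Dfn{parameter}. The \Dfn{canonical
tableau} $\Can(\mu)$ has shape $\mu$, and all entries in its $i$-th row
equal~$i$.

We consider the following maps.
\begin{itemize}
\item \Dfn{RSK} sends a $k\times k$ matrix $M$ of non-negative integers to
  $\big(P(M),Q(M)\big)$. Row $i$ of $M$ is read as the weakly increasing
  word with $M_{in}$ letters $n$. These words are row inserted in turn to
  form $P(M)$, and $Q(M)$ records the successive shapes. We have
  $P(M)=Q(M^{\mathsf T})$.
\item \Dfn{Jeu de taquin} sends a skew tableau $S$ to its rectification
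  $\rect S$. The \Dfn{Littlewood--Robinson map} returns $\rect S$ together
  with a Littlewood--Richardson tableau.
\item \Dfn{Tableau switching}~\cite{BSS} moves an inner tableau through an
  outer one by jeu de taquin slides, largest entries first.
\item \Dfn{Evacuation} is Schützenberger's involution $\ev$ on tableaux of
  straight shape with entries at most $k$. The entries at most $n$ of
  $\ev T$ have the same shape as the rectification of the entries larger
  than $k-n$ of $T$. \Dfn{Reversal} is an extension of evacuation to skew
  shapes.
\item The \Dfn{commutor} switches a Littlewood--Richardson tableau of shape
  $\lambda/\mu$ and weight $\nu$ with $\Can(\mu)$. It returns the new outer
  tableau, a Littlewood--Richardson tableau of shape $\lambda/\nu$ and
  weight $\mu$.
\end{itemize}
The commutor is the first fundamental symmetry map of~\cite{PV}. The eighth
map considered there, the second fundamental symmetry map, coincides with it
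by a theorem of Danilov and Koshevoy~\cite{DK}.

\begin{defn}\label{defn:algorithm}
  An \Dfn{algorithm} for a given parameter $k$ is a finite rooted tree. Each
  inner node either applies one of $+$, $-$, $\times$, $\div$ to two
  available numbers, or makes a \Dfn{comparison} of two available numbers
  and branches according to the outcome $<$, $=$ or $>$. The available
  numbers are the entries of the input, all real constants, and the results
  obtained earlier on the branch. Each leaf designates some available
  numbers as the output.
\end{defn}

A minimum or maximum of two numbers costs one comparison. We allow a
different algorithm for each $k$, and require it to be correct only on valid
integer inputs.

\begin{goal}
  Decide whether the maps above can be computed by algorithms of depth
  $O(k^2)$.
\end{goal}

The following examples summarise what is known.

\begin{example}[linear bijections]
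  Littlewood--Richardson tableaux, hives and Berenstein--Zelevinsky triangles
  are related by linear changes of coordinates. These can be computed with
  $O(k^2)$ operations and no comparisons~\cite{PVcones}.
\end{example}

\begin{example}[local rules]
  Let $\kappa\subseteq\lambda\subseteq\nu$ be consecutive partitions in a
  pattern. A Bender--Knuth involution replaces $\lambda$ with the partition
  $\mu$ given by
  \[
    \mu_i=\max(\kappa_i,\nu_{i+1})+\min(\kappa_{i-1},\nu_i)-\lambda_i,
  \]
  where $\kappa_0=\infty$, see~\cite{KB}. Promotion consists of $k-1$
  applications of this rule, so its cost is linear. The growth diagram for
  evacuation uses the rule $\binom k2$ times, which takes $O(k^3)$
  operations.
\end{example}

The map from $M$ to the pattern of $P(M)$ extends uniquely to a continuous,
positively homogeneous, piecewise linear map on non-negative real matrices.
Let \Dfn{$D(k)$} be its number of \Dfn{domains of linearity}, that is, the
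number of linear maps that agree with it on some non-empty open set.

\begin{example}[sorting]
  If $M$ is supported on the antidiagonal, the shape of $P(M)$ lists the
  antidiagonal entries in decreasing order. Thus $D(k)\ge k!$. This yields
  only $\Omega(k\log k)$ comparisons, which is less than the size of the
  input.
\end{example}

\section{Results}
\label{sec:results}

Throughout this section, $c$ and $C$ denote positive absolute constants, and
$k$ is sufficiently large. All proofs can be found in
Section~\ref{sec:proofs}.

\subsection{Domains of linearity}

\begin{thm}\label{thm:domains}
  The number of domains of linearity satisfies
  \[
    c\,k^2\log\log k\le\log D(k)\le 2k^2\log k.
  \]
\end{thm}

\begin{rmk}
  The upper bound is easy. It shows that counting domains cannot give a
  cubic lower bound on the number of comparisons. We do not know the exact
  order of $\log D(k)$.
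\end{rmk}

\subsection{Lower bounds}

The next two theorems answer the main problem in the negative.

\begin{thm}\label{thm:rsk}
  Every algorithm that computes $P(M)$ for all non-negative integer
  $k\times k$ matrices $M$ makes at least $c\,k^2\log\log k$ comparisons on
  some input.
\end{thm}

\begin{thm}\label{thm:others}
  Every algorithm with parameter $k$ for jeu de taquin, the
  Littlewood--Robinson map, tableau switching, evacuation, reversal or the
  commutor makes at least $c\,k^2\log\log k$ comparisons on some input.
\end{thm}

The usual algorithms neither multiply nor divide. For such algorithms the
bound is already forced by entries with few digits.

\begin{prop}\label{prop:small}
  For algorithms using only additions, subtractions and comparisons, the
  conclusion of Theorem~\ref{thm:rsk} holds even if the input is promised to
  have entries with at most $C(\log k)^2$ binary digits.
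\end{prop}

Finally, we obtain a bound on subtraction-free complexity in the sense of
Fomin, Grigoriev and Koshevoy~\cite{FGK}. It concerns the birational lift of
$M\mapsto P(M)$, see~\cite{NY}, which we recall in Section~\ref{sec:paths}.

\begin{cor}\label{cor:geometric}
  Every circuit with gates $+$, $\times$, $\div$ and positive constants that
  computes the birational lift of $M\mapsto P(M)$ has at least
  $c\,k^2\log\log k$ addition gates.
\end{cor}

\section{Families of lattice paths}
\label{sec:paths}

We draw a matrix as a $k\times k$ \Dfn{board} of cells, with the first column
on the left and the first row at the bottom. Paths on the board take unit
steps north and east.

\begin{defn}
  Let $1\le r\le n\le k$. An \Dfn{$(n,r)$-family} is the union of $r$
  disjoint paths which begin in columns $1,\dots,r$ of the bottom row and end
  in columns $n-r+1,\dots,n$ of the top row. We identify it with its
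  indicator vector $\gamma$. For a real matrix $M$, let $f_{n,r}(M)$ be the
  maximum of $\langle M,\gamma\rangle$ over all $(n,r)$-families. A family
  attaining the maximum is \Dfn{optimal}.
\end{defn}

We use the following form of Greene's theorem.

\begin{thm}[Greene~\cite{Greene}, Noumi and Yamada~\cite{NY}]
  The pattern of $P(M)$ satisfies
  $\lambda^{(n)}_1+\dots+\lambda^{(n)}_r=f_{n,r}(M)$ for $1\le r\le n\le k$.
\end{thm}

Thus $\lambda^{(n)}_r=f_{n,r}-f_{n,r-1}$, where $f_{n,0}=0$. The
\Dfn{birational lift} is obtained from this formula by replacing $\max$, $+$
and $-$ with $+$, $\times$ and $\div$.

\begin{defn}
  Two matrices are \Dfn{separated} if, for some $(n,r)$, no $(n,r)$-family is
  optimal for both.
\end{defn}

The first part of the next lemma is the familiar bound for the number of
vertices of a Minkowski sum of lattice polytopes, compare~\cite{GS}.

\begin{lemma}\label{lem:separated}
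  For $k\ge2$ we have $D(k)\le k^{2k^2}$. Moreover, a set of pairwise
  separated matrices has at most $D(k)$ elements.
\end{lemma}
\begin{proof}
  For a tuple $\boldsymbol\gamma=(\gamma_{n,r})$ of families, consider the
  open cone of real matrices for which each $\gamma_{n,r}$ is the only
  optimal $(n,r)$-family. Say that $\boldsymbol\gamma$ \emph{occurs} if this
  cone is non-empty. The union of the cones is dense.

  All $(n,r)$-families have the same number of cells. Hence each cone is
  invariant under adding a constant to all entries, and meets the positive
  orthant if it is non-empty. Different tuples define different linear maps.
  Therefore $D(k)$ is the number of occurring tuples.

  An occurring tuple is determined by $\sum_{n,r}\gamma_{n,r}$. Indeed, for
  $M$ in its cone, any tuple with the same sum has total weight
  $\sum f_{n,r}(M)$, and so consists of optimal families. Each of the $k^2$
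  coordinates of the sum takes at most $\binom{k+1}2+1\le k^2$ values. This
  proves the first claim.

  Every matrix lies in the closure of one of the cones, and the families of
  the corresponding tuple are optimal for it. Separated matrices cannot share
  this tuple.
\end{proof}

We will specify matrices by listing priorities. Given linear forms
$F_1,\dots,F_s$, an element of a finite set of vectors is
\Dfn{$(F_1,\dots,F_s)$-maximal} if its sequence of values is lexicographically
maximal.

\begin{lemma}\label{lem:lex}
  Let $F_1,\dots,F_s$ be linear forms on the board with integer coefficients
  of absolute value at most $A\ge1$, and put $B=Ak^2+1$. Then there is an
  integer matrix with entries between $0$ and $2B^s$ such that, for all
  $(n,r)$, its optimal $(n,r)$-families are the $(F_1,\dots,F_s)$-maximal
  ones.
\end{lemma}
\begin{proof}
  The values of $F_i$ on two families differ by an integer of absolute value
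  less than $B$. Thus we can take the coefficients of $\sum_iB^{s-i}F_i$ and
  add $B^s$ to each of them.
\end{proof}

\section{Configurations on a dyadic grid}
\label{sec:grid}

It is easier to work with paths that may share vertices, but not edges. In
this section we describe the construction in that setting.

\subsection{Configurations}

The \Dfn{grid} $\G_m$ has vertices $(x,y)$ with $0\le x,y<m$. Columns $x$ are
numbered from the left and, in contrast to the board, rows $y$ are numbered
\emph{from the top}. Every vertex $v$ has four edges $S_v$, $W_v$, $N_v$ and
$E_v$, named after the points of the compass. The $4m$ edges with only one
end in the grid are called \Dfn{dangling}.

\begin{defn}
  A \Dfn{flow} is an integer valued function $\omega$ on the edges such that
  \[
    \omega(S_v)+\omega(W_v)=\omega(N_v)+\omega(E_v)
  \]
  for every vertex $v$. Its \Dfn{turn} at $v$ is
  $\tau_v(\omega)=\omega(S_v)-\omega(N_v)$. A \Dfn{configuration} is a flow
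  with values in $\{0,1\}$. It \Dfn{uses} the edges where its value is $1$.

  For $X,Y\subseteq\{0,\dots,m-1\}$, the \Dfn{straight} configuration
  $\sigma_{X,Y}$ uses precisely the vertical edges in the columns $X$ and the
  horizontal edges in the rows $Y$. A configuration has \Dfn{boundary}
  $(X,Y)$ if it agrees with $\sigma_{X,Y}$ on all dangling edges.
\end{defn}

From now on let $m=2^t$. Write $x=\sum_{i=1}^td_i(x)2^{i-1}$ in binary, and
let $s(x)$ be the sum of the digits. We also need the numbers obtained by
reversing the last $i$ digits, as in van der Corput's sequence~\cite{vdC}:
\[
  \rho_i(x)=\sum_{h=1}^i d_h(x)\,2^{i-h},\qquad \rho=\rho_t.
\]
Thus $\rho_i(x)=\rho_i(x')$ if and only if $x\equiv x'\pmod{2^i}$, and
\begin{equation}\label{eq:monotone}
  \rho_i(x)=\lfloor\rho_j(x)/2^{j-i}\rfloor\quad\text{for }i\le j.
\end{equation}
The \Dfn{upper set} of size $a$ consists of the $a$ numbers $x$ for which
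$\rho(x)$ is largest.

An \Dfn{$i$-box} is the set of vertices with given values of
$\lfloor x/2^i\rfloor$ and $\lfloor y/2^i\rfloor$. An edge is
\Dfn{$i$-external} unless it joins two vertices of the same $i$-box.

\subsection{Storing a labelling}

A vertex $(x,y)$ is \Dfn{even} if both $s(x)$ and $s(y)$ are even. A
\Dfn{labelling} is any function $\ell$ from the even vertices to
$\{1,\dots,t\}$.

For an edge $e$, let $\rho_i(e)$ be $\rho_i(x)$ if $e$ is a vertical edge in
column $x$, and $\rho_i(y)$ if $e$ is a horizontal edge in row $y$. Given a
labelling $\ell$, we define the following linear forms, where $1\le i\le t$
in the last line:
\begin{align*}
  \Gamma(\omega)&=\sum_{i=1}^t\ \sum_{e\text{ $i$-external}}
     \rho_i(e)\,\omega(e),\\
  \Pi(\omega)&=\sum_{v=(x,y)}
     \Big(\lceil s(x)/2\rceil\lceil s(y)/2\rceil-s(x)s(y)\Big)\tau_v(\omega),\\
  \Lambda_i(\omega)&=\sum_{v=(x,y)}d_i(x)d_i(y)\,\tau_v(\omega)
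     -2\sum_{\substack{v\text{ even}\\ \ell(v)>i}}\tau_v(\omega).
\end{align*}

For a vertex $u=(p,q)$, let $J(u)=\{j: d_j(p)=d_j(q)=0\}$. For $j\in J(u)$
put
\[
  X(u,j)=\{x:\rho_j(x)>\rho_j(p)\},\qquad
  Y(u,j)=\{y:\rho_j(y)>\rho_j(q)\}.
\]
By~\eqref{eq:monotone} these are upper sets. They contain $p+2^{j-1}$ and
$q+2^{j-1}$, respectively. The next statement says that the label of $u$ can
be compared with $j$ by imposing this boundary.

\begin{prop}\label{prop:read}
  Let $\ell$ be a labelling, let $u$ be an even vertex and let $j\in J(u)$.
  Suppose that $\omega$ is $(\Gamma,\Pi,\Lambda_t,\dots,\Lambda_1)$-maximal
  among the configurations with boundary $\big(X(u,j),Y(u,j)\big)$. Then
  \[
    \tau_u(\omega)=
    \begin{cases}1&\text{if }\ell(u)\le j,\\ 0&\text{otherwise.}\end{cases}
  \]
\end{prop}

\subsection{Returning to the board}

A single matrix can impose many boundaries, each for a different pair
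$(n,r)$. Suppose that a cell of the board has been assigned to each edge of
$\G_m$. The \Dfn{trace} of a family is then the function on the edges that
records which of these cells the family contains.

\begin{prop}\label{prop:embed}
  Let $k\ge10m+2$. There are an assignment of cells to the edges of $\G_m$
  and linear forms $H_1,\dots,H_5$ on the board, with integer coefficients of
  absolute value at most $m$, with the following property. For all non-empty
  upper sets $X$ and $Y$ with $|X|+|Y|\le m$ there is a pair $(n,r)$ such
  that the traces of the $(H_1,\dots,H_5)$-maximal $(n,r)$-families are
  precisely the configurations with boundary $(X,Y)$.
\end{prop}

\section{Proofs}
\label{sec:proofs}

We proceed in four steps. First we show that a configuration maximising
$\Gamma$ differs from the straight one by a non-negative sum of dyadic
squares. The other forms are easy to evaluate on such a sum, which gives
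Proposition~\ref{prop:read}. Next we prove Proposition~\ref{prop:embed} by
drawing a grid on the board. We then count labellings to obtain
Theorem~\ref{thm:domains}, and finish with the consequences for algorithms.

\subsection{Dyadic squares}

Fix $u=(p,q)$ and $j\in J(u)$. Write $X=X(u,j)$, $Y=Y(u,j)$ and
$\sigma=\sigma_{X,Y}$. All configurations in this subsection have boundary
$(X,Y)$. By~\eqref{eq:monotone}, for $1\le i\le j$ we have
\begin{equation}\label{eq:inX}
  \rho_i(x)>\rho_i(p)\implies x\in X,\qquad
  \rho_i(x)<\rho_i(p)\implies x\notin X,
\end{equation}
and similarly for $Y$.

Let $\E_i$ consist of the vertical edges in the columns congruent to $p$ and
the horizontal edges in the rows congruent to $q$ modulo $2^i$. In particular
$\E_0$ contains all edges.

\begin{defn}
  A configuration is \Dfn{tight} if it agrees with $\sigma$ on all
  $j$-external edges and, for $1\le i<j$, on all $i$-external edges outside
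  $\E_i$.
\end{defn}

\begin{lemma}\label{lem:tight}
  The configurations maximising $\Gamma$ are the tight ones.
\end{lemma}
\begin{proof}
  The vertical $i$-external edges form horizontal cuts across the grid, each
  containing one edge from every column. A configuration uses the same rows
  on the western and the eastern boundary. Hence it uses exactly $|X|$ edges
  of each cut. Let $X'$ be the set of their columns.

  The corresponding summand of $\Gamma$ is $\sum_{x\in X'}\rho_i(x)$. Since
  $X$ is an upper set, \eqref{eq:monotone} shows that $X'=X$ maximises it.
  The same holds for the cuts formed by horizontal edges. So a configuration
  maximises $\Gamma$ if and only if it maximises all these summands.

  Let $i\le j$. Up to a constant, the summand equals
  $\sum_{x\in X'}\big(\rho_i(x)-\rho_i(p)\big)$. By~\eqref{eq:inX} it is
  maximal if and only if $X'$ and $X$ agree outside the class of $p$ modulo
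  $2^i$. For $i=j$ this class is disjoint from $X$, so $|X'|=|X|$ then forces
  $X'=X$. Finally, for $i>j$ every $i$-external edge is $j$-external, so no
  further condition arises.
\end{proof}

\begin{defn}
  Let $v=(x,y)$ with $d_i(x)=d_i(y)=0$. Consider the square with side length
  $2^{i-1}$ and north-west corner $v$. The \Dfn{dyadic square}
  $\square_i(v)$ is the flow equal to $1$ on its western and northern sides,
  to $-1$ on its southern and eastern sides, and to $0$ elsewhere.
\end{defn}

This square lies inside an $i$-box, so $\square_i(v)$ vanishes on all
$i$-external edges. The coordinates of its corners are obtained from $x$ and
$y$ by changing only the digit $d_i$. Its turn is $1$ at the north-west and
south-east corners, $-1$ at the other two corners, and $0$ at all other
vertices.

Let $V_i$ be the set of vertices $(x,y)$ congruent to $(p,q)$ modulo
$2^{i-1}$ with $d_i(x)=d_i(y)=0$. There is exactly one in each $i$-box. Note
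that $V_j$ is the class of $u$ modulo $2^j$.

\begin{lemma}\label{lem:decomposition}
  Every tight configuration can be written as
  \[
    \omega=\sigma+\sum_{i=1}^j\sum_{v\in V_i}n_i(v)\,\square_i(v)
  \]
  with non-negative integers $n_i(v)$.
\end{lemma}
\begin{proof}
  Put $\delta_0=\omega-\sigma$. For $i=1,\dots,j$ we choose the numbers
  $n_i(v)$ such that the flow
  \[
    \delta_i=\delta_{i-1}-\sum_{v\in V_i}n_i(v)\,\square_i(v)
  \]
  is supported on $\E_i$. Whatever the choice, $\delta_i$ agrees with
  $\delta_0$ on all $i$-external edges.

  Suppose that $\delta_{i-1}$ is supported on $\E_{i-1}$. Then its value
  along a row or column of $\E_{i-1}$ can change only where this line crosses
  another line of $\E_{i-1}$. Consider the $i$-box containing $v\in V_i$. It
  meets two columns and two rows of $\E_{i-1}$, and these contain the four
  sides of $\square_i(v)$. Exactly one of the columns, say $x'$, and one of
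  the rows, say $y'$, do not belong to $\E_i$.

  The four edges by which $x'$ and $y'$ leave the box are $i$-external and
  lie outside $\E_i$. On these, $\delta_{i-1}=\delta_0=0$ by tightness.
  Hence, within the box, $\delta_{i-1}$ vanishes on these two lines except
  possibly on the sides of the square. On each side it is constant.

  Choose $n_i(v)$ such that $\delta_i$ vanishes on the side in column $x'$.
  Then $\delta_i$ vanishes on three of the edges at the corner $(x',y')$, and
  therefore also on the fourth. So it vanishes on the side in row $y'$ as
  well. Having done this in every $i$-box, $\delta_i$ is supported on $\E_i$.

  To find the sign of $n_i(v)$, note that the ends of the side in column $x'$
  lie in different $(i-1)$-boxes. So this side contains an $(i-1)$-external
  edge $e$, for which $\delta_{i-1}(e)=\omega(e)-\sigma(e)$. We now
  use~\eqref{eq:inX}.
  \begin{itemize}
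  \item If $x'$ is the western column, then $d_i(x')=0$ and $d_i(p)=1$. Thus
    $\rho_i(x')<\rho_i(p)$, so $\sigma(e)=0$ and $n_i(v)=\omega(e)\ge0$.
  \item If $x'$ is the eastern column, then $d_i(x')=1$ and $d_i(p)=0$. Thus
    $\rho_i(x')>\rho_i(p)$, so $\sigma(e)=1$ and $n_i(v)=1-\omega(e)\ge0$.
  \end{itemize}

  Finally, $\delta_j$ is supported on $\E_j$ and vanishes on all $j$-external
  edges. Each of the segments into which the lines of $\E_j$ are cut by their
  crossings contains such an edge. Therefore $\delta_j=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:read}]
  Let $V$ be the set of even vertices $v\in V_j$ with $\ell(v)\le j$, and put
  \[
    \omega^\ast=\sigma+\sum_{v\in V}\square_j(v).
  \]
  These squares lie in different $j$-boxes. The configuration $\sigma$ uses
  their southern and eastern sides, but not their western and northern sides.
  Hence $\omega^\ast$ is a configuration. It is tight, because the squares
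  are supported on $\E_{j-1}$ and vanish on $j$-external edges. We compare
  $\omega$ with $\omega^\ast$, one form at a time.

  By Lemma~\ref{lem:tight}, $\omega$ is tight and
  $\Gamma(\omega)=\Gamma(\omega^\ast)$. Decompose $\omega$ as in
  Lemma~\ref{lem:decomposition}, and put $n_i(v)=0$ if $i>j$ or
  $v\notin V_i$. All turns of $\sigma$ are zero, so only the squares
  contribute to $\Pi$ and the $\Lambda_i$.

  \emph{The form $\Pi$.} Let $v=(x,y)$, $\alpha=s(x)$ and $\beta=s(y)$. The
  digit sums at the corners of $\square_i(v)$ are $(\alpha,\beta)$,
  $(\alpha+1,\beta)$, $(\alpha,\beta+1)$ and $(\alpha+1,\beta+1)$. Therefore
  \[
    \Pi\big(\square_i(v)\big)
    =\Big(\Big\lceil\frac{\alpha+1}2\Big\rceil-\Big\lceil\frac\alpha2\Big\rceil\Big)
     \Big(\Big\lceil\frac{\beta+1}2\Big\rceil-\Big\lceil\frac\beta2\Big\rceil\Big)-1,
  \]
  which is $0$ if $v$ is even and $-1$ otherwise. Since
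  $\Pi(\omega)\ge\Pi(\omega^\ast)=0$, we conclude that $\Pi(\omega)=0$ and
  that $n_i(v)=0$ unless $v$ is even. If the north-west corner of a dyadic
  square is even, its other corners are not. Consequently
  \begin{equation}\label{eq:turn}
    \tau_v(\omega)=\sum_i n_i(v)\in\{0,1\}\quad\text{for every even vertex }v.
  \end{equation}

  \emph{The forms $\Lambda_i$.} The first sum in the definition of
  $\Lambda_i$ takes the value $1$ on $\square_i(v)$. It takes the value $0$
  on $\square_h(v)$ for $h\neq i$, because $d_i(x)d_i(y)$ is then the same at
  all four corners. Thus
  \begin{equation}\label{eq:Lambda}
    \Lambda_i(\omega)=\sum_vn_i(v)
      -2\sum_{\substack{v\text{ even}\\ \ell(v)>i}}\tau_v(\omega).
  \end{equation}
  The same computation gives $\Lambda_i(\omega^\ast)=0$ for $i>j$, and
  $\Lambda_j(\omega^\ast)=|V|$.

  For $i>j$ the first sum in~\eqref{eq:Lambda} is zero, so
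  $\Lambda_i(\omega)\le0$. By maximality,
  $\Lambda_t(\omega)=\dots=\Lambda_{j+1}(\omega)=0$ and
  $\Lambda_j(\omega)\ge|V|$. On the other hand, \eqref{eq:turn} gives
  $n_j(v)\le\tau_v(\omega)$ for even $v$, whence
  \[
    \Lambda_j(\omega)\le\sum_{v\in V}\tau_v(\omega)
      -\sum_{\substack{v\text{ even}\\ \ell(v)>j}}\tau_v(\omega)\le|V|.
  \]
  So equality holds. This means that $\tau_v(\omega)=1$ for $v\in V$, and
  $\tau_v(\omega)=0$ for all even $v$ with $\ell(v)>j$. Since $u$ is an even
  vertex in $V_j$, the claim follows.
\end{proof}

\subsection{Drawing the grid on the board}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
  Put $N=2m$ and $z=4N+2$, so that $k\ge z+N$. Given $X$ and $Y$ of sizes $a$
  and $b$, let $r=2a+2b\le N$ and $n=z+2b$. The paths of an $(n,r)$-family
  then end in columns $z-2a+1,\dots,z+2b$. The forms defined below do not
  depend on $X$ and $Y$.

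  \emph{From families to configurations on $\G_N$.} Let $R$ be the square of
  cells whose row and column both lie in $\{N+1,\dots,z\}$. We draw $\G_N$ in
  $R$, with its lines along the rows and columns $N+3,N+6,\dots,4N$ of the
  board. Each vertex becomes a cell, and each edge, dangling or not, becomes
  two consecutive cells. The cell diagonally south-east of a vertex is its
  \Dfn{bypass}.

  All other cells of $R$ are declared \Dfn{closed}. So are the cells that lie
  both west and north of $R$, and those that lie both south and east of $R$.
  Let $H_1$ be minus the number of closed cells in a family.

  Suppose that $H_1=0$. Then every path crosses $R$, entering and leaving it
  along dangling edges. A path containing one of the two cells of an edge
  also contains the other. The bypass of $v$ can only be entered from $S_v$
  and only be left to $E_v$. Thus the family defines a configuration on
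  $\G_N$, which uses $r$ dangling edges on the northern and eastern sides
  together. We assign to each edge one of its two cells, so that linear forms
  on configurations become linear forms on the board.

  Let $H_2$ count the used dangling edges on the eastern side. A path leaving
  $R$ there ends in a column larger than $z$, so $H_2\le2b$ when $H_1=0$.

  Conversely, every configuration on $\G_N$ using $2a$ northern and $2b$
  eastern dangling edges comes from a family with $H_1=0$. Inside $R$, the
  paths follow the used edges. Where all four edges at a vertex are used, the
  path from the west turns north at the vertex, and the path from the south
  takes the bypass. Outside $R$ we use the following disjoint routes, where
  $w$ is the number of used western dangling edges.
  \begin{itemize}
  \item For $i\le w$, the $i$-th path goes north and then east to the $i$-th
    used western edge from the top.
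  \item For $i>w$, the $i$-th path goes north to row $N+1-i$, then east, and
    then north to the $(i-w)$-th used southern edge from the left.
  \item The $i$-th path from the left among those leaving $R$ northwards
    continues to row $z+1+2a-i$, goes east to column $z-2a+i$, and then north.
  \item The $i$-th path from the top among those leaving $R$ eastwards
    continues to column $z+i$ and then goes north.
  \end{itemize}
  We will see below that such configurations exist. Hence they are precisely
  the configurations defined by the $(H_1,H_2)$-maximal families.

\begin{figure}
  \begin{tikzpicture}[scale=0.85]
    \foreach \x/\y/\nm in {0/0/SW,0/2.5/NW,2.5/0/SE,2.5/2.5/NE}
      \node[draw,minimum size=1.05cm] (\nm) at (\x,\y) {\nm};
    \draw[->] (-1.6,0) -- (SW);
    \draw[->] (0,-1.4) -- (SW);
    \draw[->] (SW) -- (NW) node[midway,left] {$Z$};
    \draw[->] (SW) -- (SE) node[midway,below] {$Z$};
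    \draw[->] (NW) -- (NE) node[midway,above] {$Y$};
    \draw[->] (SE) -- (NE) node[midway,right] {$X$};
    \draw[->] (NW) -- (0,4.1) node[midway,left] {$X$};
    \draw[->] (NE) -- (2.5,4.1) node[midway,right] {$X$};
    \draw[->] (SE) -- (4.1,0) node[midway,below] {$Y$};
    \draw[->] (NE) -- (4.1,2.5) node[midway,above] {$Y$};
  \end{tikzpicture}
  \caption{The four blocks of $\G_N$. Each arrow is a bundle of $m$ edges,
    and its label is the set of used positions.}
  \label{fig:blocks}
\end{figure}

  \emph{Imposing the boundary.} Divide $\G_N$ into four copies of $\G_m$ as
  in Figure~\ref{fig:blocks}. The trace of a family is its configuration on
  the block NE. The $m$ edges on one side of a block form a \Dfn{bundle}. The
  \Dfn{position} of such an edge is the number of its column or row within
  the block, and its \Dfn{value} is $\rho$ of its position.

  Let $H_3$ be minus the number of used edges on the western side of NW and
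  the southern side of SE. Let $H_4$ be the total value of the used edges in
  the following three pairs of bundles:
  \begin{enumerate}[(i)]
  \item the northern and the eastern side of SW,
  \item the northern sides of NW and NE,
  \item the eastern sides of SE and NE.
  \end{enumerate}
  Let $H_5$ be the total value of the used edges on the western and southern
  sides of NE.

  Let $Z$ be the upper set of size $a+b$. If $H_3=0$, the three pairs contain
  $2a+2b$, $2a$ and $2b$ used edges, respectively. Within a pair, each value
  appears exactly twice, once in each bundle. So, among all sets of edges with
  these cardinalities, there is exactly one of largest value. It consists of
  the positions $Z$ in both bundles~(i), the positions $X$ in both
  bundles~(ii), and the positions $Y$ in both bundles~(iii).

  If these are the used edges, conservation in NW and SE leaves $b$ used edges
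  on the western side of NE, and $a$ on its southern side. Their value is
  largest exactly when their positions are $Y$ and $X$. In that case the trace
  has boundary $(X,Y)$.

  It remains to show that every configuration on NE with boundary $(X,Y)$
  extends to a configuration on $\G_N$ attaining all these bounds. On SW take
  $\sigma_{Z,Z}$. On NW let the columns in $X$ run straight through. Match the
  $b$ columns in $Z\setminus X$ with the rows in $Y$ in any way, and let each
  run north to its row and then east. Similarly, on SE let the rows in $Y$ run
  straight through, and let the $a$ rows in $Z\setminus Y$ turn north into the
  columns in $X$. No edge is used twice, so this is the required extension.
\end{proof}

\subsection{Counting labellings}

Let $m=2^t$ be the largest power of two with $10m+2\le k$. Then
$m\ge(k-2)/20$ and $t=\log_2k+O(1)$.

\begin{lemma}\label{lem:many}
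  For sufficiently large $k$ there are at least $(t/8)^{m^2/20}$ pairwise
  separated non-negative integer $k\times k$ matrices whose entries have
  $O\big((\log k)^2\big)$ binary digits.
\end{lemma}
\begin{proof}
  Let $U$ be the set of even vertices $u=(p,q)$ such that the numbers $p$ and
  $q$ are odd and $|J(u)|\ge t/8$. There are $m/4$ odd numbers below $m$ with
  even digit sum. For a uniformly random vertex $u$, the number $|J(u)|$ is
  binomial with parameters $t$ and $1/4$. By Chebyshev's inequality it is less
  than $t/8$ with probability at most $12/t$. Thus, for large $t$,
  \[
    |U|\ge m^2/16-12m^2/t\ge m^2/20.
  \]

  Consider the labellings with $\ell(u)\in J(u)$ for $u\in U$, and
  $\ell(u)=1$ for all other even vertices. There are at least $(t/8)^{|U|}$ of
  them. For each, let $M_\ell$ be the matrix that Lemma~\ref{lem:lex} provides
  for the sequence
  \[
    H_1,\dots,H_5,\ \Gamma,\ \Pi,\ \Lambda_t,\dots,\Lambda_1,
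  \]
  where the last $t+2$ forms are applied to the trace. These are $O(\log k)$
  forms with coefficients of size $O(k)$, which gives the bound on the
  entries.

  Let $\ell\neq\ell'$ be two such labellings, say $\ell(u)<\ell'(u)$ for some
  $u=(p,q)\in U$. Put $j=\ell(u)$. Because $p$ and $q$ are odd,
  \eqref{eq:inX} with $i=1$ shows that $X(u,j)$ and $Y(u,j)$ contain only odd
  numbers. So their sizes add up to at most $m$. Let $(n,r)$ be the pair that
  Proposition~\ref{prop:embed} associates with them.

  The trace of an $(n,r)$-family that is optimal for $M_\ell$ is then
  $(\Gamma,\Pi,\Lambda_t,\dots,\Lambda_1)$-maximal among all configurations
  with boundary $\big(X(u,j),Y(u,j)\big)$. By Proposition~\ref{prop:read} its
  turn at $u$ is $1$. For the same reason, the trace of an $(n,r)$-family that
  is optimal for $M_{\ell'}$ has turn $0$ at $u$. Hence $M_\ell$ and
  $M_{\ell'}$ are separated.
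\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
  Combine Lemmas~\ref{lem:separated} and~\ref{lem:many}.
\end{proof}

\subsection{Lower bounds for RSK}

\begin{proof}[Proof of Theorem~\ref{thm:rsk}]
  Suppose that the algorithm makes at most $h$ comparisons on every input.
  Then at most $3^h$ leaves are reached. On the inputs reaching a given leaf,
  the output is a fixed rational function of the entries.

  Consider one of the $D(k)$ linear maps. It gives the pattern of $P(M)$ on an
  open cone of positive matrices. The integer points of this cone are Zariski
  dense in the space of all matrices. This space is irreducible, so for some
  leaf the points of the cone reaching it are still Zariski dense. The
  rational function of that leaf is then equal to the linear map. Different
  linear maps thus need different leaves, and $3^h\ge D(k)$. Now apply
  Theorem~\ref{thm:domains}.
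\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
  For these algorithms, the set of real matrices leading to a given leaf is
  convex, and the output is affine on it. Let $M\neq M'$ be two of the
  matrices in Lemma~\ref{lem:many}. If $2M$ and $2M'$ reached the same leaf,
  so would the integer matrix $M+M'$. For suitable $C$ all three satisfy the
  promise, so
  \[
    f_{n,r}(M+M')=f_{n,r}(M)+f_{n,r}(M')\quad\text{for all }(n,r).
  \]
  A family that is optimal for $M+M'$ would then be optimal for both $M$ and
  $M'$, although these are separated. Thus at least $(t/8)^{m^2/20}$ leaves
  are reached.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
  Substitute $\zeta^{M_{in}}$ for the input variables, where $\zeta$ is an
  indeterminate. Every gate then computes a rational function of $\zeta$ with
  positive leading coefficient. Taking degrees turns $+$, $\times$ and $\div$
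  into $\max$, $+$ and $-$. We obtain an algorithm for $P(M)$ with one
  comparison for each addition gate, and Theorem~\ref{thm:rsk} applies.
\end{proof}

\subsection{Jeu de taquin, evacuation and the commutor}

The reductions we need are of the kind introduced by Pak and
Vallejo~\cite{PV}. We spell them out to make clear that they fit
Definition~\ref{defn:algorithm}.

\begin{proof}[Proof of Theorem~\ref{thm:others}]
  Suppose that we are given an algorithm with parameter $K$ for one of the
  maps, and let $k=\lfloor K/2\rfloor$. We compute $P(M)$ for a $k\times k$
  matrix $M$ with at most two calls of this algorithm. All other steps are
  linear maps on matrices and patterns, and need no comparisons. The claim
  then follows from Theorem~\ref{thm:rsk}.

  Let $S(M)$ be the skew tableau with $k$ rows, placed corner to corner, whose
  $i$-th row from the bottom has $M_{in}$ entries $n$. Its pattern is linear
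  in $M$. Its reading word is the word inserted by RSK, so $\rect S(M)=P(M)$.
  This deals with jeu de taquin and the Littlewood--Robinson map. It also
  deals with switching, because switching a skew tableau with the canonical
  tableau of its inner shape rectifies it.

  \emph{Evacuation and reversal.} Let $S$ be any skew tableau with parameter
  $k$ and inner shape $\mu$. Add $K-k$ to its entries and fill $\mu$ with
  $\Can(\mu)$. The result $T$ has straight shape. For $n\le k$, the entries at
  most $n$ of $\ev T$ have the shape of the rectification of the entries
  larger than $k-n$ of $S$. This shape does not change when $S$ is replaced by
  $\rect S$. Therefore the entries at most $k$ of $\ev T$ form $\ev\rect S$,
  where the latter evacuation has parameter $k$. Applying this procedure
  twice, starting with $S(M)$, we obtain $\ev\ev P(M)=P(M)$. Only straight
  shapes were evacuated, so reversal may be used instead.

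  \emph{The commutor.} Let $\Sigma$ be the sum of the entries of $M$. Place
  the canonical tableau of shape $(k\Sigma,\dots,2\Sigma,\Sigma)$ north-east
  of $S(M^{\mathsf T})$, again corner to corner. The result $L$ has $2k$ rows.
  It is a Littlewood--Richardson tableau, because after its first $k$ rows
  have been read each letter is ahead of the next by $\Sigma$, and only
  $\Sigma$ entries remain. Let $\mu$ be its inner shape.

  Let $1\le n\le k$, and interrupt the switching of $\Can(\mu)$ with $L$ when
  the entries larger than $2k-n$ of $\Can(\mu)$ have been moved out. So far,
  the slides have rectified the bottom $n$ rows of $L$ and have not touched
  the others. The entries already moved out stay where they are. Therefore,
  in the pattern of the output, parts $2k-n+1,\dots,2k$ of
  $\lambda^{(2k-n)}$ form the shape of the rectification of the bottom $n$
  rows of $S(M^{\mathsf T})$. This is the shape of the entries at most $n$ of
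  $Q(M^{\mathsf T})=P(M)$. So the pattern of $P(M)$ can be read off from a
  single call.
\end{proof}

\end{document}
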